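\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Sym{Sym}

\title[Self-dual modules in cyclic blocks]{Almost split sequences and self-dual modules in blocks with cyclic defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lassueur and Murray have classified the self-dual indecomposable modules of a block with cyclic defect groups in odd characteristic, and have decided which of them are orthogonal and which are symplectic. We give a short proof of their results. Its main step is that the middle term of a self-dual almost split sequence carries a non-degenerate symmetric or alternating invariant form.
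\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix an odd prime $p$, an algebraically closed field $k$ of characteristic $p$ and a finite group $G$. Throughout, $\B$ is a block of $kG$ with a cyclic defect group $D\neq1$ and with $e$ irreducible modules. We assume that $\B$ is \emph{real}, that is, the dual $M^*$ of a $\B$-module $M$ is again a $\B$-module.

The irreducible $\B$-modules are the edges of the Brauer tree $\sigma(\B)$, a planar tree with exceptional multiplicity $m=(|D|-1)/e$. By work of Green \cite{Gr}, duality induces a reflection of this tree which fixes the exceptional vertex. The fixed vertices and edges form a line, possibly a single vertex, called the \emph{real stem}.

A self-dual indecomposable $kG$-module $M$ has a non-degenerate invariant bilinear form which is symmetric or alternating, and only one of these can occur \cite[Proposition 2.1]{W}. Its \emph{type} $\eps(M)$ is $+1$ in the first case and $-1$ in the second.

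The purpose of this note is to give a simpler proof of the two main results of Lassueur and Murray \cite{LM}. The first identifies the self-dual modules within Janusz' classification \cite{Ja} of the indecomposable $\B$-modules by paths in $\sigma(\B)$.

\begin{Theorem}[Lassueur--Murray]\label{T:one}
An irreducible $\B$-module is self-dual exactly when its edge lies on the real stem. Any other non-projective indecomposable $\B$-module is self-dual exactly when the reflection carries its path to the same path, traversed backwards.
\end{Theorem}

The second result concerns types. The stable Auslander--Reiten quiver $\Gamma_s(\B)$ is a finite tube, and the $2e$ modules on its two rims are known as \emph{hooks} \cite{BC}. We call the lines running straight along the tube its \emph{columns}; see \S\ref{S:quiver}.

\begin{Theorem}[Lassueur--Murray]\label{T:two}
The non-projective self-dual indecomposable $\B$-modules fall into $|D|-1$ isomorphism classes, and exactly two of these are hooks. Moreover:
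\begin{enumerate}[\rm(1)]
\item If $M$ is a self-dual indecomposable $\B$-module, then the unique hook $H$ in the column of $M$ is self-dual, and $\eps(M)=\eps(H)$.
\item The Green correspondent of $H$ in $N_G(D)$ has type $\eps(H)$, and this sign can be calculated in the character table of $N_G(D)$, by formula \eqref{E:type} below.
\end{enumerate}
\end{Theorem}

Theorems \ref{T:list} and \ref{T:types} are the detailed versions. They include the detailed statements \cite[Theorems 22 and 24]{LM}.

The proof in \cite{LM} transfers the problem to the normalizer of the subgroup of order $p$ in $D$. There the self-dual modules are listed, and their types compared, in three separate cases. The number of modules so obtained shows that a list of paths is complete, and a calculation with block matrices gives the type of a module of length two when $D$ is normal.

We work in $\B$ itself. Duality reflects the tube $\Gamma_s(\B)$, so the self-dual modules fill two columns. Neighbours in such a column are summands of the middle term of a self-dual almost split sequence, and this alone forces their types to agree (Lemma \ref{L:AR}, which holds in any block). Part (2) comes from one auxiliary form, which treats modules of all lengths together. Theorem \ref{T:one} is obtained by dualizing Janusz' construction, without counting and independently of Theorem \ref{T:two}. We quote only the standard structure theory of cyclic blocks, on which \cite{LM} also relies, and we use no result of \cite{LM}.

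Several ingredients have earlier sources. The action of duality on a single level of $\Gamma_s(\B)$ is considered in \cite[Lemma 3]{LM}, and Auslander--Reiten theory is applied to orthogonal and symplectic quiver representations in \cite{BCI}. That Green correspondence preserves types is due to Gow and Willems \cite{GW}; Lemma \ref{L:summand} is the standard fact behind this. The auxiliary form is a classical tool for classifying isometries, see \cite{Mi}. For modules of length two, formula \eqref{E:type} is \cite[Theorem 18]{LM}.

Section \ref{S:prelim} states the quoted results and proves three lemmas. Section \ref{S:normal} deals with a normal defect group, and Section \ref{S:general} completes the proofs.

\section{Notation and preliminary results}\label{S:prelim}

\subsection{General notation}
Modules are finite-dimensional, and $\Omega$ is the Heller operator, so that $(\Omega M)^*\cong\Omega^{-1}(M^*)$. We put $n:=|D|-1=em$, an even number. If $m=1$, no vertex of $\sigma(\B)$ is regarded as exceptional. The reflection of $\sigma(\B)$ is written $v\mapsto\ov v$ on vertices. It sends an edge $S$ to $S^*$, and it reverses the cyclic orderings of the edges around the vertices.

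\subsection{Janusz' modules}\label{S:Janusz}
A \emph{path} is a walk $W=(v_0,S_1,v_1,\dots,S_t,v_t)$ in $\sigma(\B)$, with $t\geq2$ edges, which may turn back ($S_i=S_{i+1}$) only when $v_i$ is exceptional. In a tree, a walk which does not turn back repeats no vertex. So a path meets the exceptional vertex at most once. A \emph{direction} $\delta$ is one of the two ways of marking $S_1,\dots,S_t$ alternately as \emph{top} and \emph{bottom}; the other one is denoted $-\delta$.

For $0<i<t$, turn counter-clockwise around $v_i$, from the top member of the pair $S_i,S_{i+1}$ to the bottom member. Let $U_i$ be the unique uniserial module whose composition factors, from head to socle, are the edges encountered. If $v_i$ is not exceptional, we make less than one full turn. If $v_i$ is exceptional, we turn until the head and the socle of $U_i$ each occur $\mu$ times in $U_i$. The \emph{multiplicity} $\mu$ ranges over $1,\dots,m$ if $S_i\neq S_{i+1}$, and over $2,\dots,m$ if $S_i=S_{i+1}$. We set $\mu=0$ if none of $v_1,\dots,v_{t-1}$ is exceptional.

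Now glue consecutive $U_i$ along their common head or socle. That is, let $X(W,\delta,\mu)$ be the homology at the middle term of
\begin{equation}\label{E:glue}
\bigoplus_{\substack{1<i<t\\ S_i\text{ bottom}}}S_i\longrightarrow\bigoplus_{0<i<t}U_i\longrightarrow\bigoplus_{\substack{1<i<t\\ S_i\text{ top}}}S_i\,,
\end{equation}
where a bottom $S_i$ is embedded in both $U_{i-1}$ and $U_i$, and a top $S_i$ receives a surjection from both. These maps are unique up to scalars, and the scalars can be absorbed by rescaling the summands one after another along the path.

Janusz' theorem \cite[\S5]{Ja}, with the parameters of \cite{BC}, states that the $X(W,\delta,\mu)$ are precisely the indecomposable $\B$-modules which are neither irreducible nor projective. Two triples give isomorphic modules if and only if they are equal, or one is the other read backwards.

\subsection{The stable Auslander--Reiten quiver}\label{S:quiver}
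By \cite[Theorem 6.5.5]{B}, $\Gamma_s(\B)$ is a tube $(\Z/e\Z)A_n$. This means that the non-projective indecomposable $\B$-modules can be labelled
\[
M(x,\ell),\qquad x\in\Z/2e\Z,\quad 1\leq\ell\leq n,\quad x\equiv\ell\pmod 2,
\]
so that $\Omega^2M(x,\ell)\cong M(x-2,\ell)$ and the arrows are $M(x,\ell)\to M(x+1,\ell\pm1)$. We call $x$ the \emph{column} and $\ell$ the \emph{level}. The almost split sequences are
\begin{equation}\label{E:mesh}
0\to M(x-1,\ell)\to M(x,\ell-1)\oplus M(x,\ell+1)\oplus P\to M(x+1,\ell)\to0
\end{equation}
for $x\not\equiv\ell\pmod2$, where terms of level $0$ or $n+1$ are zero. Here either $P=0$, or $P$ is projective indecomposable and the outer terms are $\rad P$ and $P/\soc P$. Each projective indecomposable $\B$-module $P$ occurs in exactly one of these sequences. Although it is not a vertex of $\Gamma_s(\B)$, we refer to the corresponding $x$ as the column of $P$.

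The hooks are the modules of level $1$ or $n$. If $S$ is the edge at a non-exceptional leaf of $\sigma(\B)$, they are the modules $\Omega^iS$ with $0\leq i<2e$. The even values of $i$ give one of the two levels, and the odd values give the other \cite[\S\S3.3, 3.5]{HL}. Every hook has vertex $D$ \cite[\S2.5]{KL}.

\begin{Lemma}\label{L:reflect}
There is $c\in\Z/2e\Z$ such that $M(x,\ell)^*\cong M(2c-x,\ell)$ for all $x$ and $\ell$.
\end{Lemma}

\begin{proof}
Duality reverses the arrows of $\Gamma_s(\B)$. So it permutes the hooks, these being the vertices with only one incoming and one outgoing arrow. Let $q$ be the $p$-part of $|G|$ and let $S$ be as above. Then $\dim S$ is the degree of an irreducible character in a block of positive defect, so $q\nmid\dim S$. Projective modules have dimension divisible by $q$, so $\dim\Omega^iS\equiv(-1)^i\dim S\pmod q$. As $q$ is odd, hooks of different levels have different dimensions. Hence duality preserves level $1$.

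Choose $c$ with $M(1,1)^*\cong M(2c-1,1)$. Applying powers of $\Omega^2$ gives the claim on level $1$. Suppose that it holds on the levels up to $\ell<n$. As $M(x,\ell+1)$ receives an arrow from $M(x-1,\ell)$, its dual sends an arrow to $M(2c-x+1,\ell)$, and so is $M(2c-x,\ell\pm1)$. The sign is $+$, because the levels up to $\ell$ are closed under duality.
\end{proof}

\subsection{Invariant forms}
In this subsection the modules may lie in any block of any finite group. For $\eps=\pm1$, an \emph{$\eps$-form} is an invariant bilinear form $\beta$ with $\beta(w,v)=\eps\beta(v,w)$. Both lemmas use the fact that an indecomposable module has a local endomorphism ring: if a sum of two homomorphisms between indecomposable modules is an isomorphism, then so is one of the two.

\begin{Lemma}\label{L:summand}
Suppose that $V=X\oplus Y$ has a non-degenerate $\eps$-form, and that $X$ is self-dual, indecomposable and not isomorphic to a summand of $Y$. Then $\eps(X)=\eps$.
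\end{Lemma}

\begin{proof}
Let $\theta:V\to V^*=X^*\oplus Y^*$ be the isomorphism given by the form. The identity $\theta^{-1}\theta=1$ expresses $1_X$ as the sum of two composites, $X\to X^*\to X$ and $X\to Y^*\to X$. The second is not invertible, since $X\cong X^*$ is not a summand of $Y^*$. So the first is invertible, and the form is non-degenerate on $X$.
\end{proof}

\begin{Lemma}\label{L:AR}
Let $0\to K\to E\to L\to0$ be an almost split sequence with $K\cong L^*$. Then $E$ has a non-degenerate $\eps$-form for some $\eps=\pm1$.
\end{Lemma}

\begin{proof}
Regard $K$ as a submodule of $E$, and $L^*$ as its annihilator in $E^*$. The dual sequence $0\to L^*\to E^*\to K^*\to0$ is almost split, and an almost split sequence is determined by its first term. So there is an isomorphism $\theta:E\to E^*$ with $\theta(K)=L^*$. The invariant form $\beta(v,w):=\theta(v)(w)$ vanishes on $K\times K$, and hence so do its symmetric part $\beta_{+1}$ and its alternating part $\beta_{-1}$. We obtain two homomorphisms
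\[
\varphi_{\pm1}:K\to L^*,\qquad v\mapsto\beta_{\pm1}(v,\,\cdot\,).
\]
Their sum is the isomorphism $\theta|_K$, so one of them, $\varphi_\eps$ say, is an isomorphism. Let $w$ lie in the radical of $\beta_\eps$. Then $w$ is annihilated by $\varphi_\eps(K)=L^*$, so $w\in K$. Now $\varphi_\eps(w)=0$ gives $w=0$.
\end{proof}

\section{Blocks with a normal defect group}\label{S:normal}

Let $N:=N_G(D)$ and let $\bb$ be the Brauer correspondent of $\B$ in $N$. This block has defect group $D$ and $e$ irreducible modules, and its indecomposable modules are uniserial \cite[Lemma 4.1]{HL}.

Choose a generator $d$ of $D$ and put $z:=d-d^{-1}$. As $p$ is odd, $z$ generates the radical of $kD$. If $g\in N$ and $gdg^{-1}=d^a$, let $\lambda(g)\in\mathbb F_p^\times$ be the residue of $a$. Then $\lambda$ is a one-dimensional representation of $N/D$, and
\begin{equation}\label{E:z}
gzg^{-1}=d^a-d^{-a}\equiv\lambda(g)z\pmod{z^2kD}.
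\end{equation}
We write $\hat\lambda$ for the ordinary linear character of $p'$-order which lifts $\lambda$.

Every $\bb$-module is relatively $D$-projective. So by Higman's criterion, a $\bb$-module on which $D$ acts trivially is projective over $k[N/D]$. The same is true of its quotients, so it is semisimple. This has two consequences. First, $\rad U=zU$ for each $\bb$-module $U$. Second, each irreducible $\bb$-module $S$ lifts to a projective lattice for $N/D$. We denote the character of this lattice by $\chi_S\in\operatorname{Irr}(N)$.

\begin{Proposition}\label{P:formula}
Let $U$ be a self-dual indecomposable $\bb$-module with head $S$ and composition length $r+1$. Then
\begin{equation}\label{E:type}
\eps(U)=\frac{(-1)^r}{|N|}\sum_{g\in N}\hat\lambda(g)^r\chi_S(g^2).
\end{equation}
\end{Proposition}

\begin{proof}
We have $S=U/zU$ and $z^rU\neq0=z^{r+1}U$. Let $\beta$ be a non-degenerate $\eps(U)$-form on $U$, and define
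\[
\gamma(v,w):=\beta(v,z^rw).
\]
Invariance under $d$ gives $\beta(zv,w)=-\beta(v,zw)$. Hence $\gamma$ induces a non-zero form on $S$, and $\gamma(w,v)=(-1)^r\eps(U)\gamma(v,w)$. By \eqref{E:z}, $\gamma(gv,gw)=\lambda(g)^{-r}\gamma(v,w)$ for $g\in N$. So $\gamma$ lies in $\Hom_{kN}(S\otimes S,\lambda^{-r})$, and it spans this space by Schur's lemma. Therefore
\[
(-1)^r\eps(U)=\dim\Hom_{kN}(\Sym^2S,\lambda^{-r})-\dim\Hom_{kN}(\Lambda^2S,\lambda^{-r}).
\]
As summands of $S\otimes S$, the modules $\Sym^2S$ and $\Lambda^2S$ are projective over $k[N/D]$. Their lifts have characters $g\mapsto\frac12(\chi_S(g)^2\pm\chi_S(g^2))$. By projectivity, the two dimensions are the inner products of these characters with $\hat\lambda^{-r}$. Subtracting gives \eqref{E:type}.
\end{proof}

\begin{Example}
For $N=D$, the formula says that a Jordan block of size $r+1$ has type $(-1)^r$. Next let $p=5$, let $N$ be dicyclic of order $20$ and let $\bb$ be its non-principal block. Then $\chi_S$ is linear of order $4$, and $\hat\lambda=\chi_S^2$. The right side of \eqref{E:type} is $0$ for even $r$ and $-1$ for odd $r$. So every self-dual indecomposable $\bb$-module is symplectic, in agreement with \cite[Example 10]{LM}.
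\end{Example}

The following consequence is needed only for part (d) of Theorem \ref{T:types}.

\begin{Corollary}\label{C:odd}
If $m$ is odd, then any two self-dual indecomposable $\bb$-modules have equal types.
\end{Corollary}

\begin{proof}
By \eqref{E:z}, an indecomposable $\bb$-module $U$ with head $S$ has successive composition factors $z^jU/z^{j+1}U\cong\lambda^jS$. Applying this to the projective indecomposable modules of the block $\bb$, we see that tensoring with $\lambda$ permutes its $e$ irreducible modules transitively.

Let $U$ and $U'$ be self-dual, with heads $S$ and $\lambda^iS$ and lengths $r+1$ and $r'+1$. Their socles are $S^*\cong\lambda^rS$ and $\lambda^{-i}S^*\cong\lambda^{r'+i}S$, so $r\equiv r'+2i\pmod e$. Keep $S$ fixed, and regard the right side of \eqref{E:type} as a function $F$ of $r\in\Z$. Then $\eps(U)=F(r)$ and $\eps(U')=F(r'+2i)$. Now $F$ has period $2e$, since $\hat\lambda^e\chi_S=\chi_S$. It also has period $p-1$, which divides $em$. So it has period $\gcd(2e,em)=e$.
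\end{proof}

\section{Self-dual modules in the general case}\label{S:general}

We begin with the classification. An irreducible module $S$ is self-dual if and only if it lies on the real stem, by the definition of the stem. The same condition decides whether its projective cover $P(S)$ is self-dual, as $P(S)^*\cong P(S^*)$. The next theorem covers the remaining modules, and proves Theorem \ref{T:one}.

\begin{Theorem}\label{T:list}
The module $X(W,\delta,\mu)$ is self-dual if and only if the reflected path $\ov W$ is $W$ traversed backwards. Each such module arises exactly once by taking $W=(S_1,\dots,S_h,S_h^*,\dots,S_1^*)$, with $S_1$ top, in one of the following ways.
\begin{enumerate}[\rm(a)]
\item $S_1$ is an edge off the real stem, the shortest walk $(S_1,\dots,S_h)$ from it to the stem ends at a non-exceptional vertex, and $\mu=0$.
\item $m>1$, $S_1$ is any edge, and $(S_1,\dots,S_h)$ is the shortest walk from it to the exceptional vertex. Here $1\leq\mu\leq m$ if $S_h$ is off the stem, and $2\leq\mu\leq m$ if $S_h$ is on the stem.
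\end{enumerate}
\end{Theorem}

\begin{proof}
Duality reverses composition series, and the reflection reverses cyclic orderings. So $U_i^*$ is the uniserial module attached to $\ov v_i$ by the triple $(\ov W,-\delta,\mu)$, and the dual of \eqref{E:glue} is the complex for that triple. Thus
\[
X(W,\delta,\mu)^*\cong X(\ov W,-\delta,\mu).
\]
The two triples are unequal, as $\delta\neq-\delta$. Hence the module is self-dual if and only if one triple is the other read backwards. This means that $\ov v_i=v_{t-i}$ for all $i$ and that $t$ is even. The first condition implies the second. Indeed, for odd $t$ the reflection would exchange the ends of the middle edge, whereas these have different distances from any vertex of the stem.

Suppose then that $\ov v_i=v_{t-i}$ for all $i$, with $t=2h$. Exactly one of the two triples describing the module begins with a top edge. The vertex $v_h$ is on the stem, and any $v_i$ on the stem with $i\neq h$ is visited twice. So only $v_h$ can be exceptional, and $(S_1,\dots,S_h)$ does not turn back. If $v_h$ is exceptional, we obtain (b), since $S_h=S_h^*$ exactly when $S_h$ is on the stem. Otherwise $W$ never turns back and repeats no vertex. It then meets the stem only at $v_h$, and we obtain (a). Conversely, the walks in (a) and (b) are paths which the reflection reverses.
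\end{proof}

We turn to the types. Parts (a)--(c) of the next theorem prove Theorem \ref{T:two}.

\begin{Theorem}\label{T:types}
Let $c$ be as in Lemma \ref{L:reflect}.
\begin{enumerate}[\rm(a)]
\item $M(x,\ell)$ is self-dual if and only if $x\in\{c,c+e\}$. Each of these two columns of $\Gamma_s(\B)$ consists of $n/2$ modules, exactly one of which is a hook. If $H$ is one self-dual hook, then $\Omega^eH$ is the other.
\item The column of any self-dual indecomposable $\B$-module $M$, projective or not, is $c$ or $c+e$, and $M$ has the type of the hook in that column.
\item If $H$ is a self-dual hook, then its Green correspondent $U$ in $N_G(D)$ is self-dual, and $\eps(H)=\eps(U)$ is given by \eqref{E:type}.
\item If $m$ is odd, then any two self-dual indecomposable $\B$-modules have equal types.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The solutions of $2c-x=x$ in $\Z/2e\Z$ are $c$ and $c+e$. Column $x$ has one module on each level $\ell\equiv x\pmod2$. As $n$ is even, there are $n/2$ such levels, and exactly one of $1$ and $n$ is among them. If $H$ is a self-dual hook, then $\Omega^eH$ is a different hook, and $(\Omega^eH)^*\cong\Omega^{-e}H\cong\Omega^eH$.

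(b) By Lemma \ref{L:reflect}, the outer terms of \eqref{E:mesh} are dual to each other if and only if $x\in\{c,c+e\}$. In that case the middle term has a non-degenerate $\eps$-form, by Lemma \ref{L:AR}. Its indecomposable summands are pairwise non-isomorphic, so all the self-dual ones have type $\eps$, by Lemma \ref{L:summand}. Hence $M(x,\ell-1)$ and $M(x,\ell+1)$ have the same type whenever both are non-zero, and the type is constant along column $x$.

If $P$ is a self-dual projective indecomposable module, then $(P/\soc P)^*\cong\rad P$. So the previous paragraph applies to the sequence containing $P$. As $n\geq2$, one of $M(x,\ell\pm1)$ is non-zero, and $P$ shares its type.

(c) By Green correspondence, $H{\downarrow_N}=U\oplus Y$, where $U$ lies in $\bb$ and has vertex $D$, and no indecomposable summand of $Y$ has vertex $D$. Duality preserves vertices, so $U^*\cong U$. Now apply Lemma \ref{L:summand} and Proposition \ref{P:formula}.

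(d) This follows from (b), (c) and Corollary \ref{C:odd}.
\end{proof}

\begin{Remark}
We translate these statements into the notation of \cite{LM}. Family (a) of Theorem \ref{T:list} is \cite[Theorem 22(c), (d)(i)]{LM}. Family (b) splits into the families (d)(ii), (iii) and (iv) there, according as none, some but not all, or all of $S_1,\dots,S_h$ lie on the stem.

For the types, let $M=M(x,\ell)$ be self-dual. The diagonal of $\Gamma_s(\B)$ rising through $M$ runs from $H^+:=M(x-\ell+1,1)$ to $H^-:=M(x+n-\ell,n)$. So the hook in the column of $M$ is
\[
\Omega^{-(\ell-1)}H^+\quad\text{if $\ell$ is odd,}\qquad\qquad\Omega^{n-\ell}H^-\quad\text{if $\ell$ is even.}
\]
Let $\B_1$ be the Brauer correspondent of $\B$ in the normalizer of the subgroup of order $p$ in $D$. In \cite{LM}, level $1$ is the rim formed by the Green correspondents of the irreducible $\B_1$-modules. The diagonal then corresponds to the chain of non-zero proper submodules of a projective indecomposable $\B_1$-module. Hence, in their notation, $H^+=H_M^+$, $H^-=\Omega H_M^+$, $d^+=\ell-1$ and $d^-=n-\ell$. Our hook is thus $\Omega^{-d^+}H_M^+$ or $\Omega^{d^-+1}H_M^+$, respectively. Parts (a), (b) and (c) of \cite[Theorem 24]{LM} are the cases in which $c$ and $c+e$ are both odd, both even, or of opposite parity. Theorem \ref{T:types}(d) is stated there in the first of these cases.
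\end{Remark}

\end{document}
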